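\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\de}{\partial}
\newcommand{\eop}{\hfill$\square$}

\numberwithin{equation}{section}

\begin{document}

\title{\textbf{\large THE STRONG MONODROMY CONJECTURE FOR HOMOGENEOUS IDEALS
UP TO THE SECOND ROOT}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong monodromy conjecture predicts that the poles of the zeta functions
of an ideal are roots of its Bernstein--Sato polynomial. For an ideal generated
by forms of degree $d$ in $n$ variables, the vertex of the cone contributes the
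candidate pole $-n/d$.

We treat this candidate, in arbitrary dimension and for non-isolated
singularities, when at most one root precedes it, at distance less than one.
We show that then it fails to be a root exactly when a linear vector field of
nonzero trace kills the generators, and in that case it is not a pole. For cones
over local complete intersections with rational singularities the condition on
the distance is not needed. In particular the conjecture holds, with
multiplicities, whenever the forms define a smooth projective variety. The main
tool is the Hodge filtration on the specialization of Verdier.
\end{abstract}

\begin{center}
\footnotesize{\emph{2020 Mathematics Subject Classification.}
14F10, 32S40, 11S40, 14E18.}
\end{center}

\section{Introduction}

An ideal in a polynomial ring has a topological and a motivic zeta function and,
over a $p$-adic field, Igusa zeta functions. Their poles are expected to be
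roots of the Bernstein--Sato polynomial of the ideal \cite{BMS}, and hence to
induce eigenvalues of the monodromy of Verdier \cite{Verdier}. Van Proeyen and
Veys proved the statement on eigenvalues for ideals in two variables, and asked
about both statements in general \cite{VV}.

In higher dimension the difficulty is to explain why a candidate pole that is
not a root should cancel. In this paper we give such an explanation for a range
of homogeneous ideals: the absence of the root forces the ideal to have a
symmetry, and the symmetry removes the pole.

\vspace{\baselineskip}

Let us be more precise. Let $\I=(f_1,\ldots,f_r)$ be a nonzero ideal of
$\C[x_1,\ldots,x_n]$ vanishing at the origin. Choose a principalization $\psi$
of $\I$. Write $\sum_{i\in J}N_iE_i$ for the divisor of $\psi^*\I$ and
$\sum_{i\in J}(\nu_i-1)E_i$ for the relative canonical divisor, and let
$E_I^\circ$ be the set of points lying on $E_i$ exactly for $i\in I$. The
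topological zeta function of $\I$ at $0$ is
$$Z_{top,\I}(s)=\sum_{I\subset J}\chi(E_I^\circ\cap\psi^{-1}\{0\})
\prod_{i\in I}\frac{1}{\nu_i+sN_i}.$$
If the $f_j$ have coefficients in a finite extension $K$ of $\Q_p$, we put
$$Z_\Phi(s)=\int_{K^n}\Phi(x)\,\max_j|f_j(x)|^s\,|dx|$$
for $\Phi$ locally constant with compact support. When $r=1$ we allow the usual
twist by a character of the angular component of $f_1$. The real parts of the
poles of $Z_\Phi$ are among the $-\nu_i/N_i$, and a pole of order $m$ requires
$m$ intersecting divisors with that ratio \cite{Igusa}, \cite{VZ}. We denote by
$b_\I(s)$ the Bernstein--Sato polynomial of $\I$.

\begin{description}
\item{\underline{Conjecture.}} \emph{(Strong Monodromy Conjecture.)} If $s_0$ is
a pole of order $m$ of one of these zeta functions, then $\mathrm{Re}\,s_0$ is a
root of $b_\I(s)$ of multiplicity at least $m$.
\end{description}

For $r=1$ this goes back to Igusa and to Denef and Loeser \cite{DL}. Loeser
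proved it for plane curves \cite{Loeser}. The poles are known to be roots for
monomial ideals \cite{HMY} and for hyperplane arrangements \cite{DY}. For
arbitrary hypersurfaces, Esterov treated the poles of order at least $n-1$
\cite{Esterov}, and Budur, Shi and Zuo showed that the divisors of the log
canonical model give roots \cite{BSZ}. Musta\c{t}\u{a} reduced the case of
ideals to that of hypersurfaces in more variables \cite{Mustata}.

\vspace{\baselineskip}

Suppose now that the $f_j$ are forms of degree $d\geq2$, defining a subscheme
$W$ of $\PP^{n-1}$. To pass from $W$ to its cone one has to understand the
single candidate pole $-n/d$; for arrangements this is the $n/d$-problem of
\cite{BMT}. The work closest to ours is that of Bath and Veys \cite{BV} and of
Saito \cite{Saito26}, who treat certain hypersurfaces $W$ whose reduced
structure has only isolated weighted homogeneous singularities. Linear vector
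fields play there the same role as below.

Let $-\beta_1\geq-\beta_2\geq\cdots$ be the roots, repeated according to
multiplicity, of the Bernstein--Sato polynomial of $\I$ away from the origin,
and assume that $n/d\neq\beta_1$ and $n/d<\beta_2$. Our main result
(Theorem \ref{main}) says the following.
\begin{itemize}
\item If $n/d<\beta_1+1$, then either $-n/d$ is a root of $b_\I(s)$, or a linear
vector field with nonzero trace kills all the $f_j$. For $r=1$ one may first
delete the trivial root $-1$ from the list. The statement extends to weighted
homogeneous ideals.
\item If $W$ is an integral local complete intersection and $\beta_1$ is its
codimension, then $-n/d$ is always a root.
\end{itemize}
In both cases the conjecture passes from $W$ to its cone, over every $p$-adic
field (Corollary \ref{passes}). We draw two unconditional consequences. The
conjecture holds whenever $W$ is a smooth variety (Corollary \ref{smooth}); for
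complete intersections the root $-n/d$ can be read off from the minimal exponent
computed in \cite{CDM}. And for hypersurfaces that are weighted homogeneous
along all their strata, the poles in the half plane determined by the first two
nontrivial roots are roots (Corollary \ref{conical}).

We do not prove the conjecture in general, not even for cones. The restriction
to one earlier root cannot simply be dropped from our theorem: the dichotomy
fails in an example where the earlier root is double.

\vspace{\baselineskip}

In \S2 we collect the properties of the specialization of Verdier that we use.
In \S3 we deduce from them that certain homogeneous sections have primitives of
low Hodge level. In \S4 we prove the main theorem and its corollaries, and \S5
contains examples.

\section{The specialization of Verdier for Hodge modules}

We work on affine spaces and identify $\D$-modules with their global sections.
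By a \emph{Hodge module} we mean the filtered left $\D$-module underlying an
algebraic mixed Hodge module \cite{SaitoMHM}. Shifts of the Hodge filtration $F$
will play no role.

Let $N$ be a Hodge module on $Z\times\A^r$ and let $t_1,\ldots,t_r$ be the
coordinates on $\A^r$. Put
$$V^k\D=\sum_{|a|-|b|\geq k}\D_Z\,t^a\de_t^b,\qquad
\theta=\sum_{j=1}^r\de_{t_j}t_j .$$
The filtration $V^\lambda N$ of Kashiwara and Malgrange along $Z\times\{0\}$ is
decreasing, exhaustive and discretely indexed by $\Q$. It satisfies
$V^k\D\cdot V^\lambda N\subset V^{\lambda+k}N$, and $\theta-\lambda$ is
nilpotent on $\gr_V^\lambda N=V^\lambda N/V^{>\lambda}N$. Let $q$ be a nonzero
polynomial without real roots smaller than $\mu$. Then $q(\theta)$ is invertible
on $\gr_V^\lambda N$ for $\lambda<\mu$. Hence for $u\in N$ we have
\begin{equation}\label{roots}
q(\theta)u\in V^\mu N\quad\mbox{or}\quad q(\theta)u\in V^1\D\cdot u
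\qquad\Longrightarrow\qquad u\in V^\mu N .
\end{equation}

We need the following properties.

\begin{description}
\item{(SP1) \emph{Specialization.}} The module
$Sp(N)=\bigoplus_\lambda\gr_V^\lambda N$, with the filtration induced by $F$ on
each summand, is a Hodge module on $Z\times\A^r$. Its perverse sheaf is the
specialization of Verdier. See \cite[2.30]{SaitoMHM}, \cite[\S1]{BMS} and
\cite{CD}.

\item{(SP2) \emph{Filtered surjectivity.}} For all $p$ we have
\begin{align*}
F_pV^\lambda N&=\sum_j t_j\,F_pV^{\lambda-1}N &&\mbox{if }\lambda>r,\\
F_p\gr_V^\lambda N&=\sum_j\de_{t_j}F_{p-1}\gr_V^{\lambda+1}N
&&\mbox{if }\lambda<0.
\end{align*}
This is the exactness at the last term of the two Koszul complexes that Chen and
Dirks prove to be filtered acyclic \cite{CD}.

\item{(SP3) \emph{Monodromic modules.}} If $N$ is the sum of the generalized
eigenspaces $N^\mu$ of $\theta$, then
$V^\lambda N=\bigoplus_{\mu\geq\lambda}N^\mu$. This follows from the uniqueness
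of $V$.
\end{description}

Now let $M$ be a Hodge module on $Z$ and let $f_1,\ldots,f_r$ be functions on
$Z$. The direct image of $M$ under the graph embedding is the Hodge module
$$B=\bigoplus_{b\in{\mathbb N}^r}M\,\de_t^b\delta,\qquad
F_pB=\bigoplus_bF_{p-|b|}M\,\de_t^b\delta .$$
Here $t_j\cdot m\delta=f_jm\delta$, and for a coordinate $x_i$ on $Z$
\begin{equation}\label{action}
\de_{x_i}\cdot(m\,\de_t^b\delta)=(\de_{x_i}m)\,\de_t^b\delta
-\sum_j\frac{\de f_j}{\de x_i}\,m\,\de_{t_j}\de_t^b\delta .
\end{equation}
Take $M=\OO_Z$, with $F_{-1}M=0$ and $F_0M=M$. By definition $b_\I(s)$ is the
monic polynomial of smallest degree such that
\begin{equation}\label{bfunction}
b_\I(-\theta)\,\delta\in V^1\D\cdot\delta .
\end{equation}
It depends only on $\I$, its roots are negative rational numbers, and the
largest one is minus the log canonical threshold. For a smooth subvariety of
codimension $c$ it equals $s+c$. For all this see \cite{BMS}.

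\section{Primitives of homogeneous sections}

Let $Z=\A^n\times\A^e$. We give the coordinates $x_i$ on $\A^n$ positive integer
weights $w_i$, and those on $\A^e$ weight zero. We write
$$\de_i=\de_{x_i},\qquad |w|=\sum_{i=1}^n w_i,\qquad
\varepsilon=\sum_{i=1}^nw_i\,\de_ix_i .$$
A Hodge module $M$ on $Z$ is called \emph{graded} if each $F_pM$ is spanned by
eigenvectors of $\varepsilon$ with integer eigenvalue. We call this eigenvalue
the degree. For instance $\OO_Z$ is graded, and its section $1$ has degree
$|w|$.

Let $M$ be graded and let $f_1,\ldots,f_r\in\C[x]$ be weighted homogeneous of
degree $d>0$. We grade $B$ by $\deg(m\,\de_t^b\delta)=\deg m-d|b|$. Then $t_j$
has degree $d$, and by (\ref{action}) and Euler's relation
\begin{equation}\label{euler}
(\varepsilon+d\theta)\,u=k\,u\qquad\mbox{for $u\in B$ of degree $k$.}
\end{equation}
The subspaces $F_pB$ are graded. So are the $V^\lambda B$, since they are stable
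under $\varepsilon+d\theta$.

\begin{theorem}\label{primitive}
Let $u\in F_pB$ be homogeneous of degree $k$. If $u\in V^{>k/d}B$, then
$$u\in\sum_{i=1}^n\de_i\,F_{p-1}B .$$
\end{theorem}

\noindent\emph{Proof.} Let $N$ be a Hodge module on the product of $\A^n$ and
another affine space. Suppose that $N$ is the sum of the generalized eigenspaces
$N^\mu$ of $\varepsilon$, with $\mu\in\Q$, and that $F$ respects this
decomposition. We claim that
\begin{equation}\label{negative}
F_pN^\mu\subset\sum_{i=1}^n\de_iF_{p-1}N\qquad\mbox{for }\mu<0 .
\end{equation}
If all $w_i=1$, this follows from (SP2) and (SP3), applied along $\{x=0\}$.

In general, let $L$ be a common multiple of the $w_i$ and let $\varphi$ be the
finite map that replaces each $x_i$ by $x_i^{L/w_i}$. It carries the weighted
Euler field to $L$ times the ordinary one. So the Hodge module $N'=\varphi_+N$
satisfies our assumption for the weights $(1,\ldots,1)$. The filtered direct
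image is strict \cite{SaitoMHM} and commutes with the filtered de Rham complex
in the variables $x$. On the top cohomology this gives an isomorphism
$$F_pN\Big/\sum_i\de_iF_{p-1}N\ \cong\ F_pN'\Big/\sum_i\de_iF_{p-1}N',$$
which takes the part of index $\mu$ to the part of index $\mu/L$. This proves
(\ref{negative}).

We apply this to $N=Sp(B)$, which is a Hodge module by (SP1). By (\ref{euler}),
the only eigenvalue of $\varepsilon$ on the part of degree $k$ of
$\gr_V^\lambda B$ is $k-d\lambda$. Since $F$ and $V$ are graded, $N$ satisfies
the assumption above.

Suppose that $u\in F_pV^\lambda B$ with $\lambda>k/d$. By (\ref{negative}) its
class in $\gr_V^\lambda B$ is the class of $\sum_i\de_iu_i$, for certain
$u_i\in F_{p-1}V^\lambda B$ of degree $k+w_i$. So $u-\sum_i\de_iu_i$ has degree
$k$ and lies in $F_pV^{>\lambda}B$. Repeating this, we may assume that $\lambda$
is as large as we like.

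The degrees occurring in $F_pB$ are bounded below, because $F_pB$ is a finitely
generated $\OO_Z$-module. As the $t_j$ have positive degree, the first equality
of (SP2) shows that $F_pV^\lambda B$ vanishes in degree $k$ for large $\lambda$.
\eop

\section{The Strong Monodromy Conjecture}

From now on $\I=(f_1,\ldots,f_r)\subset(x_1,\ldots,x_n)^2$, where the $f_j$ are
nonzero and weighted homogeneous of degree $d$. Unless stated otherwise, $B$ is
associated to $M=\OO_{\A^n}$ and these $f_j$. We put
$$\alpha=|w|/d .$$
Let $b^\circ(s)$ be the Bernstein--Sato polynomial of $\I$ on
$\A^n\setminus\{0\}$; it divides $b_\I(s)$. We write its roots, with
multiplicity, as $-\beta_1\geq-\beta_2\geq\cdots$, and put $\beta_i=\infty$ for
$i>\deg b^\circ$.

A \emph{dilation} is a vector field $\xi=\sum_ig_i\de_i$, with $g_i$ a weighted
homogeneous polynomial of degree $w_i$, such that
$$\xi(f_1)=\cdots=\xi(f_r)=0\qquad\mbox{and}\qquad
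\sum_i\frac{\de g_i}{\de x_i}=1 .$$
For ordinary weights this is a linear vector field of trace one that kills the
$f_j$.

\begin{theorem}\label{main}
Suppose that $\alpha\neq\beta_1$ and $\alpha<\beta_2$.
\begin{enumerate}
\item Let $\alpha<\beta_1+1$. Then $-\alpha$ is a root of $b_\I/b^\circ$ if and
only if there is no dilation.
\item For $r=1$ and $n\geq2$, statement 1 remains true if in all the hypotheses
the $-\beta_i$ are taken to be the roots of $b^\circ(s)/(s+1)$.
\item Let all $w_i=1$, and let the subscheme $W$ of $\PP^{n-1}$ defined by $\I$
be an integral local complete intersection of codimension $c=\beta_1$. Then
$-\alpha$ is a root of $b_\I/b^\circ$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first one describes the roots created by the
vertex.

\begin{lemma}\label{vertex}
\begin{enumerate}
\item All roots of $b_\I/b^\circ$ are at most $-\alpha$.
\item If there is a dilation, then $-\alpha$ is not a root of $b_\I/b^\circ$.
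\item If $f=(f_1,\ldots,f_r):\A^n\to\A^r$ is generically finite onto its image,
then $b_\I(-\alpha)=0$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} Consider the graded $\D_{\A^n}$-module
$Q=V^0\D\cdot\delta/V^1\D\cdot\delta$. The minimal polynomial of $-\theta$ on
$Q$ is $b_\I$, so on $Q'=b^\circ(-\theta)Q$ it is $b_\I/b^\circ$. The space
$Q/\sum_i\de_iQ$ is spanned by the classes of the elements
\begin{equation}\label{span}
g(x)\,t^a\de_t^b\,\delta,\qquad |a|=|b|.
\end{equation}
Hence it lives in degrees at least $|w|$.

The module $Q'$ is a graded quotient of $Q$ and is supported at the origin. By
Kashiwara's equivalence $Q'=\C[\de_1,\ldots,\de_n]\otimes Q_0$, where $Q_0$ is
the common kernel of the $x_i$. So $Q_0\cong Q'/\sum_i\de_iQ'$ also lives in
degrees at least $|w|$. As $\varepsilon Q_0=0$, the operator $\theta$ acts on
the part of degree $k$ of $Q_0$ as $k/d$. This proves 1.

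If $\sum_ig_i\de_i$ is a dilation, then $\delta=\sum_i\de_i(g_i\delta)$ by
(\ref{action}). Therefore the elements (\ref{span}) with constant $g$ vanish in
$Q/\sum_i\de_iQ$, and $Q_0$ is zero in degree $|w|$. This proves 2.

Modulo $\sum_i\de_iB$ we have $b_\I(-\theta)\delta\equiv b_\I(-\alpha)\delta$,
by (\ref{euler}), while $V^1\D\cdot\delta$ is spanned by elements of degree at
least $|w|+d$. So $b_\I(-\alpha)\neq0$ implies that $\delta\in\sum_i\de_iB$,
that is, the class of $\delta$ in $H^0f_+\OO$ is zero. This is impossible if $f$
is an embedding on some small ball, because the direct image from that ball is
nonzero and generated by the class of $\delta$. This proves 3. \eop

\vspace{\baselineskip}

The second lemma removes a trivial root by differentiating. The idea is that of
the microlocal $b$-function of Saito \cite{SaitoMicro}; compare
\cite[Proposition 6.12]{MP}.

\begin{lemma}\label{derivative}
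Let $N$ be a Hodge module on $Z\times\A^1$ on which $t$ acts injectively. Let
$v\in N$ satisfy $(\theta-1)q(\theta)v\in V^1\D\cdot v$, where the roots of
$q\neq0$ are rational and at least $\gamma$. Then for $j\geq1$
$$\de_t^jv\in V^{\min(1,\gamma-j)}N\qquad\mbox{and}\qquad
q(\theta+j)\,\de_t^jv\in V^{\min(1,\gamma-j+1)}N .$$
\end{lemma}

\noindent\emph{Proof.} The first inclusion holds for $j=0$, by (\ref{roots}).
Since $\theta-1=t\de_t$ and $V^1\D=t\,V^0\D$, we can cancel $t$ and obtain
$\de_tq(\theta)v=Pv$ with $P\in V^0\D$. Thus
$$q(\theta+j)\,\de_t^jv=\de_t^{j-1}Pv\in\sum_{i<j}V^0\D\cdot\de_t^iv .$$
By induction the right hand side lies in $V^{\min(1,\gamma-j+1)}N$. This is the
second inclusion, and the first follows from it by (\ref{roots}). \eop

\vspace{\baselineskip}

\noindent\emph{Proof of Theorem \ref{main}.} We assume that $-\alpha$ is not a
root of $b_\I/b^\circ$. By Lemma \ref{vertex}, the polynomials $b_\I$ and
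$b^\circ$ then have the same roots in $[-\alpha,0)$, with the same
multiplicities. In view of Lemma \ref{vertex}(2), we have to construct a
dilation in the first two cases, and to reach a contradiction in the third.

\medskip
\emph{Proof of 1 and 2.} In case 1 put $j=0$ and $q(\theta)=b_\I(-\theta)$. In
case 2 take an integer $j>\alpha$ and put
$q(\theta)=b_\I(-\theta)/(1-\theta)$. In both cases let $u=\de_t^j\delta$. This
element of $F_jB$ has degree $d(\alpha-j)$. We first show that
\begin{equation}\label{exact}
u\in\sum_i\de_iF_jB .
\end{equation}

If $\alpha<\beta_1$, all roots of $q$ exceed $\alpha$. Then
$u\in V^{>\alpha-j}B$, by (\ref{roots}) in case 1 and by Lemma
\ref{derivative} in case 2. So Theorem \ref{primitive} gives (\ref{exact}).

If $\beta_1<\alpha$, then $q(\theta)=(\theta-\beta_1)q_1(\theta)$, where all
roots of $q_1$ exceed $\alpha$. In case 1 we have $\delta\in V^{\beta_1}B$, and
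so $q(\theta)u\in V^{\beta_1+1}B$ by (\ref{bfunction}). In case 2, Lemma
\ref{derivative} gives $q(\theta+j)u\in V^{\min(1,\beta_1+1-j)}B$. Since
$\beta_1+1>\alpha$, in both cases $q(\theta+j)u\in V^{>\alpha-j}B$. Using
(\ref{roots}) for the polynomial $q_1(\theta+j)$, we find
$$u':=(\theta+j-\beta_1)\,u\ \in\ F_{j+1}B\cap V^{>\alpha-j}B .$$
By Theorem \ref{primitive} we have $u'\in\sum_i\de_iF_jB$. On the other hand,
(\ref{euler}) yields
$$u'=(\alpha-\beta_1)\,u-\frac1d\sum_iw_i\,\de_i(x_iu),$$
and (\ref{exact}) follows.

Write $u=\sum_i\de_iu_i$, with $u_i\in F_jB$ of degree $d(\alpha-j)+w_i$. In
case 1 we have $u_i=g_i\delta$, with $g_i$ a polynomial of degree $w_i$. In case
2 we may assume that $w_i<d$ for all $i$; otherwise $x_i$ does not occur in
$f_1$, and $x_i\de_i$ is a dilation. The coefficient of $\de_t^k\delta$ in $u_i$
is a polynomial of degree $w_i-d(j-k)$, so it vanishes for $k<j$. Hence
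$u_i=g_i\de_t^j\delta$ in both cases. With $\xi=\sum_ig_i\de_i$, formula
(\ref{action}) gives
$$\de_t^j\delta=\Big(\sum_i\frac{\de g_i}{\de x_i}\Big)\de_t^j\delta
-\sum_{l=1}^r\xi(f_l)\,\de_{t_l}\de_t^j\delta .$$
Comparing coefficients, we see that $\xi$ is a dilation.

\medskip
\emph{Proof of 3.} If $\alpha<c$, then $\delta\in V^{>\alpha}B$, and Theorem
\ref{primitive} with $p=0$ gives $\delta=0$, which is absurd. So $c<\alpha$, and
$b_\I(s)=(s+c)\,\tilde b(s)$, where all roots of $\tilde b$ are smaller than
$-\alpha$. In particular the log canonical threshold of $\I$ is $c$. By Lemma
\ref{vertex}(3), the map $f$ is not generically finite onto its image.

Let $Y\subset\A^n\times\A^{r-1}$ be the closure of the graph of
$(f_2/f_1,\ldots,f_r/f_1)$. It is the chart of the blow-up of $\I$ on which
$f_1$ generates $\I$. Let $M$ be the intersection cohomology Hodge module of
$Y$, indexed so that its first nonzero piece is $F_0M$. By \cite{SaitoKollar},
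$F_0M$ is the module of rational $n$-forms on $Y$ that are regular on a
resolution. As $Y$ is stable under scaling of $x$, the module $M$ is graded, and
on $F_0M$ the degree is the usual degree of a form. We consider
$$\omega=\frac{dx_1\wedge\cdots\wedge dx_n}{f_1^{\,c-1}},$$
which has degree $d\kappa$, where $\kappa=\alpha-c+1$.

\smallskip
\emph{The form $\omega$ is an element of smallest degree of $F_0M$.} Along a
divisor over $Y$ with numerical data $(N,\nu)$ it has order $\nu-1-(c-1)N$. This
is nonnegative, since $\nu\geq cN$ and $\nu\geq1$. So $\omega\in F_0M$.

The variety $Y^\circ=Y\setminus\{x=0\}$ is a $\C^*$-bundle over a chart $Y'$ of
the blow-up of $\PP^{n-1}$ in $W$. Because $W$ is an integral local complete
intersection, this blow-up is Cohen--Macaulay and its exceptional divisor is a
projective bundle over $W$. It is therefore smooth in codimension one, hence
normal, and $\omega$ has neither zeros nor poles on $Y^\circ$. So each element
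of $F_0M$ is of the form $g\omega$, with $g$ regular on $Y^\circ$.

The morphism $Y'\to\A^{r-1}$ is projective, and all components of its fibres
have positive dimension. A section of $\OO(-k)$ with $k>0$ vanishes on these
components. So a homogeneous $g$ of negative degree is zero, as claimed.

\smallskip
\emph{A functional equation for $\omega$.} Let
$B'=\bigoplus_kM\,\de_t^k\delta'$ be the graph module of $M$ for the single
function $f_1$. We write $\D'$ and $\theta'=\de_tt$ for the corresponding
operators, and put $v=\omega\delta'$. Since $f_1$ acts injectively on $M$, so
does $t$ on $B'$.

On $\{t_1\neq0\}$ we make the change of variables
$(t_1,\ldots,t_r)=(t,tp_2,\ldots,tp_r)$. The right $\D$-modules associated to
$B[1/t_1]$ and $B'[1/t]$ are then the same, both being the direct image of the
canonical sheaf of $\{f_1\neq0\}$. Under this identification $\delta$
corresponds to $f_1^{c-1}\omega\delta'=t^{c-1}v$. The two left actions differ by
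conjugation with the Jacobian $t^{r-1}$, so $\theta=t\de_t+r$ corresponds to
$\theta'$. Moreover $t_l$ goes into $t\,V^0\D'$ and $\de_{t_l}$ into
$t^{-1}V^0\D'$, so $V^1\D$ goes into $V^1\D'$. Thus (\ref{bfunction}) becomes
$b_\I(-\theta')\,t^{c-1}v\in V^1\D'\cdot t^{c-1}v$. Cancelling $t^{c-1}$ we get
$$(\theta'-1)\,\tilde b(1-c-\theta')\,v\in V^1\D'\cdot v .$$

\smallskip
\emph{Conclusion.} All roots of $\tilde b(1-c-\theta')$, as a polynomial in
$\theta'$, exceed $\kappa$. Take an integer $j>\kappa$. By Lemma
\ref{derivative} we have $\de_t^jv\in V^{>\kappa-j}B'$. This element lies in
$F_jB'$ and has degree $d(\kappa-j)$, so Theorem \ref{primitive} gives
$\de_t^jv\in\sum_i\de_iF_{j-1}B'$. We take the coefficient of $\de_t^j\delta'$.
By (\ref{action}),
$$\omega\in\sum_{i=1}^n\frac{\de f_1}{\de x_i}\,F_0M .$$
The $\de f_1/\de x_i$ have degree $d-1>0$, so this contradicts the minimality of
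the degree of $\omega$. \eop

\vspace{\baselineskip}

We turn to zeta functions. Removing a pole by means of a symmetry is a classical
device in the theory of prehomogeneous vector spaces; see \cite{KSZ}.

\begin{corollary}\label{passes}
Let the $f_j$ be defined over a $p$-adic field $K$, and let the hypotheses of
one of the three parts of Theorem \ref{main} be satisfied. Suppose that the
conjecture holds, with $b^\circ$ in place of $b_\I$, for all $Z_\Phi$ with
$\Phi(0)=0$. Then it holds for all $Z_\Phi$.
\end{corollary}

\noindent\emph{Proof.} Let $\pi$ be a uniformizer of $K$, used also to define
angular components. Put $\Phi_\pi(x)=\Phi(\pi^{-w_1}x_1,\ldots,\pi^{-w_n}x_n)$.
Then $\Phi-\Phi_\pi$ vanishes at the origin, and
\begin{equation}\label{scaling}
(1-|\pi|^{|w|+ds})\,Z_\Phi(s)=Z_{\Phi-\Phi_\pi}(s).
\end{equation}
So the origin can only affect poles with real part $-\alpha$, and it raises
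their order by at most one. We are done if $-\alpha$ is a root of
$b_\I/b^\circ$.

Otherwise there is a dilation. Let $H$ be the algebraic group over $K$ of graded
automorphisms of $\A^n$ that fix all the $f_j$. The dilation lies in its Lie
algebra, so the Jacobian determinant is a nontrivial character of the identity
component. It is then nontrivial on a maximal $K$-torus and, being defined over
$K$, on the split part of that torus. Hence some $h\in H(K)$ has Jacobian $a$
with $|a|\neq1$. Now
\begin{equation}\label{symmetry}
(1-|a|^{-1})\,Z_\Phi(s)=Z_{\Phi-\Phi\circ h}(s),
\end{equation}
and $\Phi-\Phi\circ h$ vanishes at the origin. \eop

\begin{corollary}\label{smooth}
Let $\I$ be generated by forms of degree $d\geq2$ that define, as a scheme, a
smooth irreducible variety of codimension $c$ in $\PP^{n-1}$. Then
$(s+c)(s+n/d)$ divides $b_\I(s)$. The Strong Monodromy Conjecture holds for the
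topological and the motivic zeta function of $\I$, and for all $Z_\Phi$ over any
$p$-adic field of definition.
\end{corollary}

\noindent\emph{Proof.} We principalize $\I$ by blowing up the origin and then
the strict transform of the cone. The two divisors have numerical data
$(N,\nu)=(d,n)$ and $(1,c)$. So it suffices to prove the divisibility. We have
$b^\circ=s+c$, and for $n/d\neq c$ we apply Theorem \ref{main}(3).

Let $n/d=c$. Then $c$ is the log canonical threshold, and it is computed by two
intersecting divisors. So the integral
$Z(s)=\int_{\C^n}\|f(x)\|^{2s}e^{-\|x\|^2}$, whose integrand is positive for
real $s$, has a double pole at $-c$. Put $g=\sum_jy_jf_j(x)$. Then
$b_g(s)=(s+1)\,b_\I(s)$ by \cite{Mustata}, and
$$\int_{\C^{n+r}}|g|^{2s}e^{-\|x\|^2-\|y\|^2}=\pi^r\,\Gamma(s+1)\,Z(s)$$
has a pole of order three at $-c$. By the functional equation of $g$, this order
is at most the order of vanishing of $\prod_{k=0}^{m}b_g(s+k)$ at $-c$, for
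large $m$. The factors $s+1+k$ contribute one, and $b_\I$ has no roots larger
than $-c$. So $(s+c)^2$ divides $b_\I$. \eop

\vspace{\baselineskip}

For the last corollary we make an inductive definition. The germ of a polynomial
at one of its $K$-rational zeros is \emph{conical of level $m$} if, up to a unit
and a $K$-analytic change of coordinates, it is a weighted homogeneous
polynomial $g$ in $m$ of the coordinates, and the germs of $g$ at its zeros in
$K^m\setminus\{0\}$ are conical of smaller level. Examples are weighted
homogeneous isolated singularities, arrangements of hyperplanes defined over
$K$, and generic determinants.

\begin{corollary}\label{conical}
Let $f$ be a polynomial over a $p$-adic field $K$ that is conical at all its
$K$-rational zeros. Let $-\gamma_1\geq-\gamma_2\geq\cdots$ be the roots of
$b_f(s)/(s+1)$, with multiplicity and with $\gamma_i=\infty$ beyond the degree.
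Then every pole $s_0$ of $Z_\Phi$ with
$\mathrm{Re}\,s_0>-\min(\gamma_2,\gamma_1+1)$ has real part $-1$ or $-\gamma_1$.
\end{corollary}

\noindent\emph{Proof.} Let $s_0$ lie in this half plane and have another real
part. Then $\mathrm{Re}\,s_0$ is not a root of $b_f$. Every local model $g$
arising from the definition satisfies $b_g\mid b_f$. We show by induction on its
level $m$ that $s_0$ is not a pole for $g$.

This is clear if $m=1$ or if $g$ is smooth. Otherwise $s_0$ is not a pole for
test functions vanishing at the origin, by induction. By (\ref{scaling}) we may
assume that $\mathrm{Re}\,s_0=-\alpha$, with $\alpha$ associated to $g$. As
$b_g\mid b_f$, the hypotheses of Theorem \ref{main}(2) hold, and $-\alpha$ is
not a root of $b_g$. So $g$ has a dilation, and (\ref{symmetry}) shows that
$s_0$ is not a pole. \eop

\section{Some examples}

(1) In the situation of Corollary \ref{smooth}, with $W$ the smooth variety,
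$$Z_{top,\I}(s)=\frac1{n+ds}\Big(n-\chi(W)+\frac{c\,\chi(W)}{s+c}\Big).$$
For $n\leq cd$ the number $n/d$ is the log canonical threshold, so the case of
interest is $n>cd$. Let $\I$ be generated by the five Pl\"ucker quadrics of
$Gr(2,5)\subset\PP^9$ and any sixth quadric that cuts out a smooth fivefold $W$.
Then $n=10$, $d=2$, $c=4$ and $\chi(W)=-12$, so
$$Z_{top,\I}(s)=\frac{11s+20}{(s+4)(s+5)} .$$
Both poles are roots of $b_\I(s)$. Note that $W$ is not a complete intersection.

\vspace{\baselineskip}

(2) Let $f$ be a form of degree $d$, and let $c\geq2$. Suppose that at each
singular point its hypersurface in $\PP^{n-1}$ has a local equation
$$y_1^2+\cdots+y_c^2\qquad\mbox{or}\qquad y_1^2+\cdots+y_{c-1}^2+zy_c^2 .$$
By the Thom--Sebastiani theorem of \cite{SaitoMicro}, the polynomial
$b^\circ(s)/(s+1)$ vanishes at $-\frac c2$ and divides
$(s+\frac c2)(s+\frac{c+1}2)$. Blowing up the singular locus gives an embedded
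resolution with candidate poles $-1$ and $-\frac c2$. So by Corollary
\ref{passes} the $p$-adic conjecture holds for $f$ when
$\frac nd<\frac{c+1}2$ and $\frac nd\neq\frac c2$.

Take for instance a general cubic threefold singular along a line,
$$f=z_0\,q_0(y)+z_1\,q_1(y)+h(y),\qquad y=(y_1,y_2,y_3).$$
Here $c=3$ and $n/d=5/3$. If there is a dilation, there is a semisimple one. It
preserves the line and the pencil of conics spanned by $q_0$ and $q_1$, so it
acts on the $y_i$ by a scalar $\lambda$. After adding linear forms in $y$ to the
$z_i$, it acts on them by $-2\lambda$. Its trace is $-\lambda$, so
$\lambda\neq0$, and this forces $h\in(q_0,q_1)$. For general $h$ there is thus
no dilation, and $-\frac53$ is a root of $b_f(s)$.

\vspace{\baselineskip}

(3) Let $f=(z^3+u^2v)(z^2-u^2)\in\C[u,v,z]$, so that $\alpha=\frac35$. The
quintic curve has two nodes and one further singular point. There the minimal
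embedded resolution has exceptional curves $E_1(4,2)$, $E_2(5,3)$ and
$E_3(10,5)$, and the monodromy has characteristic polynomial
$(t-1)(t^4-1)(t^5+1)$. So $e^{-2\pi i\alpha}$ is not an eigenvalue away from the
origin, and $-\frac12$ is the only root of $b^\circ$ in $[-\frac35,0)$. It is a
double root, since $E_1$ meets $E_3$.

By \cite[Theorem 2]{SaitoMult}, the number $-\frac35$ can then be a root of
$b_f$ only if, in the chart $z=1$, the twisted form $f^{-3/5}du\wedge dv$ is not
exact on the complement of the curve. Put
$$G=(1+u^2v)^{2/5}(1-u^2)^{-3/5}.$$
The twisted form $dG/u$ is regular on the affine part of the complement, and
$$d\Big(\frac{dG}{u}\Big)=-\frac25\,f^{-3/5}\,du\wedge dv .$$
The line $z=0$ meets the curve in two points, and the twisting local system is
nontrivial on the remaining $\C^*$. So removing this line does not change the
twisted cohomology, and $-\frac35$ is not a root.

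But there is no dilation: a linear vector field that preserves the cuspidal
cubic is diagonal, and it preserves the lines $z=\pm u$ only if it is scalar.
Thus in Theorem \ref{main} the roots must be counted with multiplicity.

\end{document}
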